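\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\begin{frontmatter}
\title{Local stability implies global stability for the classical Mackey-Glass equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the positive equilibrium of the Mackey-Glass equation
$N'(t)=-\gamma N(t)+\beta N(t-\tau)/(1+N^n(t-\tau))$ with the classical ratio $\beta/\gamma=2$ attracts all positive solutions for every delay up to and including the first Hopf value. This holds for every exponent $n>4$, and also on an explicit two-dimensional set of pairs $(n,\beta/\gamma)$. We obtain the same sharp conclusion for $x'(t)=-x(t)+\zeta f(x(t-h))$, for every $\zeta>1$, when the Schwarzian derivative satisfies $Sf\le -8f''(0)^2$ and $f$ is decreasing, or unimodal with a mild decline beyond its extremum. The proofs combine two frequency inequalities with a nonlinear completion of the square, and a comparison theorem that replaces unimodal feedback by monotone feedback.
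\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

The subject of this paper is the equation
\begin{equation}\label{eq}
x'(t)=-x(t)+\zeta f(x(t-h)),\qquad \zeta>1,\ h>0 .
\end{equation}
Following \cite{ltt02}, we denote by {\bf (H)} these conditions on $f\in C^3(\R,\R)$.

{\bf (H1)} $f'(0)=-1$, and $xf(x)<0$ whenever $x\ne0$.

{\bf (H2)} $\inf f>-\infty$, and either $f'$ has no zero or it has a single zero $x^*$, at which $f$ has an extremum.

{\bf (H3)} $Sf=f'''/f'-\frac32(f''/f')^2$ is negative wherever $f'\ne0$.

Liz, Trofimchuk and Trofimchuk \cite{ltt02} studied the conjecture {\bf (C)} that, under {\bf (H)}, local asymptotic stability of the zero solution forces its global stability. The local problem is classical. Put
$$
h_*(\zeta)=\frac{\arccos(-1/\zeta)}{\sqrt{\zeta^2-1}} .
$$
This function decreases from $+\infty$ to $0$ on $(1,\infty)$.

\begin{prop}[\cite{hl}]
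The zero solution of (\ref{eq}) is exponentially stable if $h<h_*(\zeta)$ and unstable if $h>h_*(\zeta)$.
\end{prop}

In \cite{ltt02}, global stability was proved for $\zeta$ close to $1$ and $h<K(\zeta-1)^{-1/8}$, with constants depending on $f$. The authors asked whether that dependence can be removed, and whether the exponent can be improved to $-1/2$, which is the order of $h_*$. The standard criterion valid for all $\zeta$ is the following one, which improves \cite{gt}.

\begin{prop}[\cite{ltt03}]\label{old}
Under {\bf (H)}, all solutions of (\ref{eq}) tend to zero if
$e^{-h}>\zeta\ln[(\zeta^2+\zeta)/(\zeta^2+1)]$.
\end{prop}

This condition stops short of $h_*(\zeta)$ for every $\zeta>1$. For the limiting equation without decay, the sharp result is known for Wright's nonlinearity, through the computer-assisted works \cite{bckn,bj}. It is also known for decreasing $f$ with $f''(0)=0$, see \cite{dhkt}. The case $f''(0)\neq0$ is harder because $|f(x)|>|x|$ on one side of zero, so no linear sector condition can be sharp.

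This difficulty is present in the equation of Mackey and Glass \cite{mg},
\begin{equation}\label{mg}
N'(t)=-\gamma N(t)+\frac{\beta N(t-\tau)}{1+N^n(t-\tau)} ,
\end{equation}
whose feedback is moreover not monotone. For the classical values $\gamma=0.1$, $\beta=0.2$, $n=10$, the positive equilibrium loses stability at $\tau=4.708\ldots$. The criterion of \cite{ltt03} gives global stability for $\tau<4.306$, and Anikushin and Romanov \cite{ar26} recently reached $\tau\le4.54$. In \cite{ar23} they conjectured that the boundary of global stability is the boundary of local stability. Our main theorem confirms this for positive solutions.

\begin{thm}\label{T1}
Put $p=\beta/\gamma$ and $\zeta=n-1-n/p$. Assume one of the following:
\begin{enumerate}
\item[(a)] $p=2$ and $n>4$;
\item[(b)] $\zeta\ge4$ and $\zeta<n/p\le 7\zeta/5$.
\end{enumerate}
Then the equilibrium $(p-1)^{1/n}$ of (\ref{mg}) is stable and attracts all positive solutions if and only if $\gamma\tau\le h_*(\zeta)$.
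\end{thm}

For $p=2$ and $n\le4$ there is no Hopf value, and the equilibrium is known to be globally stable for all delays \cite{gt}.

The same method proves {\bf (C)}, for all $\zeta$, once {\bf (H3)} is made quantitative. If $f$ has no critical point, let $I$ be the closed interval with ends $\zeta\inf f$ and $\zeta f(\zeta\inf f)$. Otherwise let $I$ be the interval with ends $x^*$ (excluded) and $\zeta f(x^*)$ (included). In the second case put $\psi=(1-e^{-h})\zeta f$. We then need one more condition, which prevents $|f|$ from falling too far beyond its extremum.

{\bf (H4)} $|f(x)|\ge(1-e^{-h})|f(x^*)|$ for all $x$ with $1<x/x^*\le\psi(\psi(x^*))/x^*$.

\begin{thm}\label{T2}
Assume {\bf (H)}, and also {\bf (H4)} if $f$ has a critical point. If
\begin{equation}\label{schw}
Sf(x)\le-8f''(0)^2\qquad\mbox{for } x\in I,
\end{equation}
then the zero solution of (\ref{eq}) is globally asymptotically stable if and only if $h\le h_*(\zeta)$.
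\end{thm}

\begin{rem}
For these nonlinearities, Theorem \ref{T2} answers both questions of \cite{ltt02}. It does not decide {\bf (C)} in its original form, and Theorem \ref{T1} does not cover every ratio $\beta/\gamma$. The limits of the method are described in Section 5.
\end{rem}

Both theorems rest on two results of independent interest. The first needs only one derivative of $f$. A solution is called {\it entire} if it is defined on all of $\R$.

\begin{thm}\label{T3}
Let $J\ni0$ be an interval, $g=-f\in C^1(J)$, $g(0)=0$, and $\alpha\in\R$. Suppose that for all $x\in J\setminus\{0\}$ the number $v=\alpha g(x)$ satisfies $v>-1/4$ and
\begin{eqnarray}
&&0\le g'(x)\le\frac{1+4v}{1+2v},\label{A}\\
&&0<\frac{g(x)}{x}<\frac{(2+v)(1+4v)}{2+7v}.\label{B}
\end{eqnarray}
If $h\le h_*(\zeta)$, then zero is the only entire solution of (\ref{eq}) with values in a compact subset of $J$.
\end{thm}

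The second result removes the non-monotone branch of the feedback. We call a family of entire solutions {\it compact invariant} if it is uniformly bounded and closed under translations and locally uniform limits.

\begin{thm}\label{T4}
Let $x^*<0$, and let the continuous function $\phi$ be strictly decreasing and locally Lipschitz on $[x^*,\infty)$, with $\phi(0)=0$. Put $\hat\phi(x)=\phi(\max\{x,x^*\})$. Suppose that, for some $\bar h\ge h$, all solutions of
\begin{equation}\label{env}
y'(t)=-y(t)+\hat\phi(y(t-\bar h))
\end{equation}
tend to zero. Let ${\mathcal B}$ be a compact invariant family of solutions of $x'(t)=-x(t)+\phi(x(t-h))$ such that
\begin{equation}\label{N}
0<x'(t)\le\phi(x^*)-x(t)\qquad\mbox{whenever } x\in{\mathcal B},\ x(t-h)<x^* .
\end{equation}
Then ${\mathcal B}$ contains only the zero solution.
\end{thm}

\begin{rem}
Inequality (\ref{f2}) below is Popov's frequency condition \cite{popov}, and (\ref{f1}) is of Wirtinger type. The new ingredient in Theorem \ref{T3} is the weighted square (\ref{sq}), which absorbs the quadratic part of $f$. The proof of Theorem \ref{T4} uses the idea of Kaplan and Yorke \cite{ky} of comparing the speeds of two solutions at equal levels. R\"ost and Wu \cite{rw} and Liz and R\"ost \cite{lr} reduced unimodal feedback to monotone feedback when the attractor lies in the decreasing branch. Theorem \ref{T4} allows the attractor to leave that branch.
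\end{rem}

Sections 2 and 3 contain the proofs of Theorems \ref{T3} and \ref{T4}. Theorems \ref{T1} and \ref{T2} are deduced in Section 4.

\section{Proof of Theorem \ref{T3}}

We may assume $h=h_*(\zeta)$. Indeed, choose $\zeta_1\ge\zeta$ with $h=h_*(\zeta_1)$, and replace $(\zeta,g,\alpha)$ by $(\zeta_1,\zeta g/\zeta_1,\zeta_1\alpha/\zeta)$. The equation and $v$ do not change, and (\ref{A}), (\ref{B}) remain true.

In the time $s=\zeta t$, Eq. (\ref{eq}) becomes
\begin{equation}\label{sc}
\dot x(s)=-\mu x(s)-u(s-H),\qquad u=g(x),
\end{equation}
where
$$
\mu=1/\zeta=-\cos\theta,\quad \theta\in(\pi/2,\pi),\quad \omega=\sin\theta,\quad H=\theta/\omega>\pi/2 .
$$
Put $\kappa=1/(H+\mu)$, so that $\kappa<2/\pi$ and $\kappa\mu<1$.

\begin{lem}\label{L1}
For every real $\nu$,
\begin{eqnarray}
&&\nu^2-\omega^2+\frac2H(\mu+\cos\nu H)\ge0,\label{f1}\\
&&\Pi(\nu):=\nu^2+\mu^2+\Re\left[(1+i\kappa\nu)(\mu-i\nu)e^{-i\nu H}\right]\ge0.\label{f2}
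\end{eqnarray}
\end{lem}

\begin{pf}
Both expressions are even, so let $\xi=\nu H>0$. The left side of (\ref{f1}) vanishes at $\xi=\theta$. Its derivative in $\nu$ is $2\nu(1-H\sin\xi/\xi)$, which is negative on $(0,\theta)$ and positive on $(\theta,\pi]$. This proves (\ref{f1}) for $\xi\le\pi$. For larger $\xi$, compare with the point of $[0,\pi]$ that has the same cosine.

Next, $b(\xi)=(1-\xi\cot\xi)/\xi^2$ increases on $(0,\pi)$, since its Taylor coefficients are nonnegative. The function
$$
\frac{\sin\theta}{\theta}-\frac{\sin\xi}{\xi}+b(\theta)(\cos\xi-\cos\theta)
$$
has derivative $(b(\xi)-b(\theta))\sin\xi$. Hence it is nonnegative on $(0,\pi]$, and, by the same comparison, for all $\xi>0$. Multiplying by $H$, we get
\begin{equation}\label{tan}
1-\frac{\sin\xi}{\nu}\ge-\frac{1+\mu H}{H\omega^2}\,(\mu+\cos\xi).
\end{equation}
Expanding the definition of $\Pi$ gives
\begin{equation}\label{Pi}
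\Pi(\nu)=(1-\kappa\mu)\nu(\nu-\sin\xi)+(\mu+\kappa\nu^2)(\mu+\cos\xi).
\end{equation}
Since $(1-\kappa\mu)(\mu+1/H)=\mu+\kappa\omega^2$, relations (\ref{tan}) and (\ref{Pi}) yield
$$
\Pi(\nu)\ge\mu(\mu+\cos\xi)(1-\nu^2/\omega^2).
$$
The right side is nonnegative if $\xi\le\pi$, and also if $\xi>\pi$ and $\mu+\cos\xi\le0$. If $\pi<\xi\le2\pi$ and $\mu+\cos\xi>0$, both terms in (\ref{Pi}) are nonnegative. Finally, if $\xi>2\pi$, then $\nu>2\omega$, so that $\nu^2+\mu^2\ge1+\kappa^2\nu^2$. In that case the real part in (\ref{f2}) is at most $\nu^2+\mu^2$ in absolute value.
\end{pf}

Fix an entire solution $x$ of (\ref{sc}) with values in a compact subset of $J$. Put
$$
u_\pm(s)=u(s\pm H),\qquad v=\alpha u,\qquad P=1+4v,\qquad
\varepsilon(a)=\max_{|s-a|\le3H+1}|x(s)| .
$$
The function $P$ is bounded away from zero. We write $A\preceq B$ if there is a constant $C$ such that
$$
\int_a^b(A-B)\,ds\le C(\varepsilon(a)+\varepsilon(b))\qquad\mbox{whenever } b\ge a+1 ,
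$$
and $A\simeq B$ if both $A\preceq B$ and $B\preceq A$. Below, all total derivatives are $\simeq0$, and every term is $\simeq$ its translates by $\pm H$. In particular, multiplying (\ref{sc}) by a continuous function $\chi(x)$, we find
\begin{equation}\label{id}
\chi(x)u_-\simeq-\mu x\chi(x).
\end{equation}

\begin{lem}\label{L2}
The following three relations hold:
\begin{eqnarray}
0&\preceq&\dot u^2-\omega^2u^2+\frac{2\mu}{H}\,u(u-x),\label{i1}\\
0&\preceq&u(u-x),\label{i2}\\
0&\preceq&\frac{\dot u^2}{P}-2g'(x)\dot x^2+u^2+\frac{\mu^2u^2}{P}-2\mu^2xu-4\mu vxu.\label{i3}
\end{eqnarray}
\end{lem}

\begin{pf}
Take a smooth cut-off equal to $1$ on $[a,b]$ and to $0$ outside $[a-1,b+1]$, with derivative bounded independently of $a,b$. Apply Plancherel's theorem and (\ref{f1}) to the product of $u$ and this cut-off. We obtain
$$
0\preceq\dot u^2-\omega^2u^2+\frac2H(\mu u^2+uu_-).
$$
By (\ref{id}), $uu_-\simeq-\mu xu$, and (\ref{i1}) follows.

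By (\ref{sc}), $u(s)=-(\dot x+\mu x)(s+H)$. As a quadratic form in $x$, the integral of $u^2-ux-\kappa u\dot x$ therefore has the symbol $\Pi$. Cutting off $x$ and using (\ref{f2}), we get $0\preceq u^2-ux-\kappa u\dot x$. Since $u\dot x\simeq0$, this is (\ref{i2}).

For (\ref{i3}), start from the pointwise inequality
\begin{eqnarray}
0&\le&\frac{(\dot u-\mu u-Pu_+)^2}{P}\nonumber\\
&=&\frac{\dot u^2}{P}+\frac{\mu^2u^2}{P}-\frac{2\mu u\dot u}{P}+Pu_+^2+2\mu uu_+-2\dot uu_+ .\label{sq}
\end{eqnarray}
The term $u\dot u/P$ is a total derivative. By translation and (\ref{id}),
$$
Pu_+^2\simeq(1+4\alpha u_-)u^2\simeq u^2-4\mu vxu,\qquad uu_+\simeq uu_-\simeq-\mu xu .
$$
Finally,
$$
\dot uu_+\simeq-u\dot u_+\simeq-u_-\dot u=(\dot x+\mu x)g'(x)\dot x\simeq g'(x)\dot x^2 .
$$
Substitution in (\ref{sq}) gives (\ref{i3}).
\end{pf}

\begin{pf}[{\bf Theorem \ref{T3}}]
Add (\ref{i1}), (\ref{i3}) and the positive multiple $2\mu(2+\mu-1/H)$ of (\ref{i2}). Using $\dot u=g'(x)\dot x$ and $\omega^2=1-\mu^2$, we obtain
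\begin{equation}\label{sum}
g'(x)\Big[2-g'(x)\Big(1+\frac1P\Big)\Big]\dot x^2+4\mu W(x)\preceq0,
\end{equation}
where
$$
W(x)=(1+\mu+v)\,xu-\Big(1+\mu-\frac{\mu v}{1+4v}\Big)u^2 .
$$
The first term of (\ref{sum}) is nonnegative by (\ref{A}).

We claim that $W(x)>0$ for $x\ne0$. As $W$ is affine in $\mu$, it suffices to check $\mu=1$ and $\mu=0$. For $\mu=1$ the claim is exactly (\ref{B}). For $\mu=0$ it reads $u/x<1+v$. This follows from (\ref{B}), because $(1+v)(2+7v)-(2+v)(1+4v)=3v^2$.

Thus $\int_a^bW(x(s))\,ds\le C(\varepsilon(a)+\varepsilon(b))$. The right side is bounded, so $W(x(\cdot))$ is integrable on $\R$. Since $x$ is uniformly continuous, $x(s)\to0$ as $s\to\pm\infty$. Letting $a\to-\infty$ and $b\to+\infty$, we find $\int_\R W(x(s))\,ds=0$. Hence $x\equiv0$.
\end{pf}

\section{Proof of Theorem \ref{T4}}

Put $\Phi=\phi(x^*)>0$. The function $y(t)=\Phi-(\Phi-x^*)e^{-t}$ solves (\ref{env}) for $t\le\bar h$. Continue it as a solution for all $t$. Then $y<\Phi$, $y(t)\to0$ as $t\to+\infty$, and $\hat\phi\circ y$ is Lipschitz on $\R$.

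Let $T_0=-\infty$, and let $T_1<T_2<\ldots$ be the successive zeros of $y'$. If there are only finitely many, we end the sequence with $+\infty$. We call $(T_{j-1},T_j)$ the $j$-th {\it lap}, and put $\sigma_j=(-1)^{j-1}$.

\begin{lem}\label{L3}
Each lap is longer than $\bar h$, and $\sigma_jy'>0$ on the $j$-th lap. If $T_j$ is finite, then $y(T_j-\bar h)>x^*$.
\end{lem}

\begin{pf}
The first lap has these sign and length properties, and $T_1>\bar h$. Suppose that the $j$-th lap has them and $T_j<\infty$. Then $\hat\phi(y(T_j-\bar h))=y(T_j)<\Phi$, so $y(T_j-\bar h)>x^*$. For $T_j<t\le T_j+\bar h$,
$$
y'(t)=\int_{T_j}^te^{r-t}\,d\hat\phi(y(r-\bar h)).
$$
The integrator is monotone in the direction $-\sigma_j$, and strictly so near $T_j$. Hence $\sigma_{j+1}y'(t)>0$.
\end{pf}

We prove the following statement by induction on $j$.

$(P_j)$ {\it All values of the solutions $x\in{\mathcal B}$ lie in the closure of $y((T_{j-1},T_j))$. Moreover,
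\begin{equation}\label{speed}
\sigma_j(x'(t)-y'(s))\le0\qquad\mbox{whenever } x(t)=y(s),\ s\in(T_{j-1},T_j).
\end{equation}}

If (\ref{speed}) holds on an interval of levels, then $x$ needs at least as much time as $y$ to cross that interval in the direction $\sigma_j$. To see this, differentiate $y^{-1}(x(t))$, with the inverse taken on the lap. We call this the {\it crossing property}.

We also note that, if $x(t)=y(s)$ with $s$ in the $j$-th lap, then
\begin{equation}\label{star}
\sigma_j(x'(t)-y'(s))\le\max\left\{0,\ \sigma_j\left[\hat\phi(x(t-h))-\hat\phi(y(s-\bar h))\right]\right\}.
\end{equation}
This follows from the two equations if $x(t-h)\ge x^*$, and from (\ref{N}) otherwise.

\begin{lem}\label{L4}
Assume $(P_j)$ and $T_j<\infty$. Then (\ref{speed}) holds on lap $j+1$ for $T_j<s\le T_j+\bar h$.
\end{lem}

\begin{pf}
Let $s^*$ be the largest number in $(T_j,T_j+\bar h]$ such that $y(s-\bar h)\ge x^*$ on $[T_j,s^*]$. Define $Q$ by
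$$
Q(y(s-\bar h))=y(s),\qquad T_j\le s\le s^*,
$$
and extend it continuously by constants to $\R$. By Lemma \ref{L3}, $Q$ is nonincreasing, and it is strictly decreasing on its original domain. We claim that
\begin{equation}\label{pos}
D(t):=\sigma_j\left[x(t)-Q(x(t-h))\right]\le0\qquad(x\in{\mathcal B},\ t\in\R).
\end{equation}

Otherwise, by compactness, $D$ attains a positive maximum at some $x$ and $t$. By $(P_j)$, we have $Q(x(t-h))\ne y(T_j)$. Only two cases remain.

In the first, $\sigma_j=-1$ and $x(t-h)<x^*$. Then $Q$ is constant near $x(t-h)$ and $x'(t)>0$. Hence $D$ is larger slightly before $t$, which is impossible.

In the second, $x(t-h)=y(s-\bar h)\ge x^*$ for some $s\in(T_j,s^*]$. The two equations give $\sigma_j(x'(t)-y'(s))=-D(t)<0$. For small $r>0$, the crossing property gives $\sigma_j[x(t-h-r)-y(s-\bar h-r)]\ge0$. Since $Q$ is nonincreasing,
$$
D(t-r)\ge\sigma_j[x(t-r)-y(s-r)]>D(t),
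$$
again a contradiction. This proves (\ref{pos}).

Now let $x(t)=y(s)$ with $T_j<s\le T_j+\bar h$. If $s<s^*$, then (\ref{pos}) gives $\sigma_j[x(t-h)-y(s-\bar h)]\le0$. If $s=T_j+\bar h$, the same inequality follows from $(P_j)$. In the remaining case, $\sigma_{j+1}=1$ and $\hat\phi(y(s-\bar h))=\Phi$. In all three cases the right side of (\ref{star}), for lap $j+1$, is zero.
\end{pf}

\begin{pf}[{\bf Theorem \ref{T4}}]
Let $j=0$, or assume $(P_j)$ with $T_j<\infty$. We prove $(P_{j+1})$, writing $\sigma=\sigma_{j+1}$. Inequality (\ref{speed}) holds on lap $j+1$ for $s\le T_j+\bar h$ by Lemma \ref{L4}. If $j=0$, it holds for $s\le\bar h$ by (\ref{star}).

Suppose that it holds for all $s<\bar s$ in the lap, where $\bar s<T_{j+1}$ is not smaller than this initial bound. For small $\epsilon>0$, let $\eta\ge0$ be the least number such that
$$
\sigma x'(t)\le(1+\eta)|y'(s)|\qquad\mbox{whenever } x\in{\mathcal B},\ x(t)=y(s),\ \bar s\le s\le\bar s+\epsilon .
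$$
For such $s$, passing from a level $y(s_1)$ of the lap to $y(s)$ takes $x$ at least the time $s-s_1-\eta\epsilon$. Since $h\le\bar h$, and by $(P_j)$ if $j\ge1$, we obtain
$$
\sigma x(t-h)\ge\sigma y(\max\{T_j,\ s-\bar h-\eta\epsilon\}).
$$
By (\ref{star}), $\sigma(x'(t)-y'(s))\le L\eta\epsilon$, where $L$ is the Lipschitz constant of $\hat\phi\circ y$. Hence $\eta\min_{[\bar s,\bar s+\epsilon]}|y'|\le L\eta\epsilon$, and $\eta=0$ for small $\epsilon$. Thus (\ref{speed}) holds on the whole lap.

It remains to bound the values of $x$. Choose $x\in{\mathcal B}$ and $t$ that maximize $\sigma x(t)$. Then $x'(t)=0$, so (\ref{N}) gives $x(t)=\hat\phi(x(t-h))$. Suppose that $\sigma x(t)>\sigma y(T_{j+1})$, where $y(+\infty)=0$. If $T_{j+1}$ is finite, then $\sigma x(t-h)<\sigma y(T_{j+1}-\bar h)$. So $x$ passes from $y(T_{j+1}-\bar h)$ to $y(T_{j+1})$ in a time less than $h$, against the crossing property. If $T_{j+1}=+\infty$, then $\sigma x(t-h)<0$, and $x$ reaches $0$ in finite time while $y$ does not. This is again impossible, and $(P_{j+1})$ follows.

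If there are infinitely many laps, their ranges shrink to $\{0\}$, and we are done. Otherwise, all solutions in ${\mathcal B}$ are nonnegative, or all are nonpositive. At a point where $|x(t)|$ is maximal we have $x(t)=\hat\phi(x(t-h))$, which then forces $x(t)=0$.
\end{pf}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We use a standard fact \cite{hl}. Suppose that an interval containing the equilibrium in its interior is compact and forward invariant, and carries no other entire solution. Then it is attracted uniformly, and the equilibrium is stable. Also, solutions of (\ref{env}) are bounded as $t\to+\infty$, so they tend to zero if zero is the only bounded entire solution.

To check (\ref{B}), we use the identity
$$
\frac{d}{dx}\,\frac{(2+7v)\,g(x)}{(2+v)(1+4v)}=\frac{q(v)\,g'(x)}{(2+v)^2(1+4v)^2},\qquad q(v)=4+28v+55v^2>0 .
$$
It shows that the upper bound in (\ref{B}) follows from
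\begin{equation}\label{B1}
q(v)\,g'(x)<(2+v)^2(1+4v)^2\qquad(x\ne0).
\end{equation}
Direct expansion gives
\begin{eqnarray}
(1+2v)(1+4v)(2+v)^2-q(v)&=&v^2(2+38v+8v^2),\label{p1}\\
(1+4v)(2+v)^2-(1-2v)q(v)&=&6v^2(3+19v),\label{p2}\\
(1+4v)^2(2+v)^2-(1+2v-15v^2)q(v)&=&v^2(46+382v+841v^2).\label{p3}
\end{eqnarray}
The last quadratic factor has negative discriminant.

\begin{pf}[{\bf Theorem \ref{T1}}]
Rescale (\ref{mg}) to
$$
z'(t)=-z(t)+G(z(t-h)),\qquad G(z)=\frac{pz}{1+(p-1)z^n},\qquad h=\gamma\tau .
$$
Here $G(1)=1$ and $G'(1)=-\zeta$, so the equilibrium is unstable for $h>h_*(\zeta)$. Let $h\le h_*(\zeta)$. The function $G$ attains its maximum $F$ at $z_c=((p-1)(n-1))^{-1/n}<1$. Put
$$
\lambda=\frac{n}{p\zeta}-1,\qquad \Lambda=\frac{F}{z_c}=\frac{p(n-1)}{n}=1+\frac1{1+\lambda}.
$$
In case (a), $\lambda=1/\zeta\in(0,1)$. In case (b), $0<\lambda\le2/5$.

{\it Step 1: the monotone envelope.}
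Put $x=z-1$ and $g=(1-G(\max\{z,z_c\}))/\zeta$. This is a $C^1$ function on $\R$ with $xg(x)>0$ for $x\ne0$. We verify (\ref{A}) and (\ref{B1}) with $\alpha=(\zeta+1)\lambda/2$. Since $g$ is constant for $z\le z_c$, it suffices to treat $z\ge z_c$.

Let $w=1-G(z)/z$. Then
$$
g'=(1-w)(1+(1+\lambda)w)=1+\lambda w-(1+\lambda)w^2,\qquad -\frac1{1+\lambda}\le w<1 .
$$
By the inequality of arithmetic and geometric means,
$$
G(z)=\Big(1+\frac{w}{p-1}\Big)^{1/n}(1-w)^{1-1/n}\le1-\frac{\zeta w}{\zeta+1}.
$$
Hence
\begin{equation}\label{vw}
2v\ge\lambda w\ge-\frac{\lambda}{1+\lambda}>-\frac12 .
\end{equation}
As $1+\lambda w\ge1/(1+\lambda)$ and $\lambda<1$,
$$
\frac{1+4v}{1+2v}\ge1+\lambda w-\frac{\lambda^2w^2}{1+\lambda w}\ge1+\lambda w-(1+\lambda)w^2=g'.
$$
This is (\ref{A}). For $v>0$, (\ref{A}) and (\ref{p1}) give (\ref{B1}). For $v<0$, (\ref{vw}) gives
$$
g'\le1+2v-\frac{4(1+\lambda)}{\lambda^2}v^2\le(1+4v)(1-2v).
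$$
So (\ref{B1}) follows from (\ref{p2}), provided that $v>-3/19$.

In case (b), $v\ge-1/7$ by (\ref{vw}). In case (a), $v\ge-(\zeta+1)(F-1)/(2\zeta^2)$ with $\zeta=n/2-1$ and $F=2(n-1)^{1-1/n}/n$. So we need
$$
F-1<\frac6{19}\,\frac{\zeta^2}{\zeta+1}.
$$
At $n=4$ the left side is less than $0.14$ and the right side is $3/19$. For $n\ge4$, the derivative of the right side in $n$ is at least $9/76$, while
$$
0<\frac{dF}{dn}=\frac{F\ln(n-1)}{n^2}\le\frac{2(n-1)\ln(n-1)}{n^3}\le\frac{6\ln3}{64}<\frac9{76}.
$$
Thus Theorem \ref{T3} applies. All solutions of (\ref{env}), with $\phi(x)=G(1+x)-1$, $x^*=z_c-1$ and $\bar h=h$, tend to zero.

{\it Step 2: bounds for entire solutions.}
Every positive solution lies in a forward invariant interval $[\delta,K]$, where $K\ge F$ and $0<\delta\le\min\{z_c,G(K)\}$. Let ${\mathcal B}$ be the family of entire solutions in this interval, and let $m\le1\le M$ be its extreme values. Put $E=e^{-h}$. By variation of constants,
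\begin{equation}\label{voc}
z(t)\le Ez(t-h)+(1-E)F .
\end{equation}
If $z(t)=M>1$, then $G(z(t-h))=M$, so $z(t-h)<1$. If $z(t)=m<1$, then $G(z(t-h))=m$. This forces $z(t-h)>1$, because $G(z)>z$ on $(0,1)$. Therefore $m\ge E+(1-E)\min\{G(m),G(M)\}$, and the minimum cannot be $G(m)>m$. We conclude that
\begin{equation}\label{mM}
M\le1+(1-E)(F-1),\qquad m\ge E+(1-E)G(M).
\end{equation}

{\it Step 3: condition (\ref{N}).}
Its upper bound is clear. Let $z(t-h)=sz_c$ with $m/z_c\le s<1$. We have $G(sz_c)=F\Psi_n(s)$, where $\Psi_n(s)=ns/(n-1+s^n)$. By (\ref{voc}), $z'(t)>0$ as soon as
\begin{equation}\label{test}
\Psi_n(s)>1-E+Es/\Lambda .
\end{equation}
In (\ref{mM}) and (\ref{test}) we may replace $E$ by any smaller number $E_0\ge0$.

In case (b), take $E_0=0.62<e^{-h_*(4)}$. Then $s\ge m\ge0.62$, $\Lambda\ge12/7$ and $\Psi_n(s)\ge s$. Inequality (\ref{test}) follows from $0.62\,(1-0.62\cdot7/12)>0.38$. This also covers case (a) with $n\ge10$.

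Let $p=2$ and $4<n\le10$. The function $\Psi_n$ is concave on $[0,1]$, and (\ref{test}) holds at $s=1$ if $E_0>0$. So it is enough to check (\ref{test}) at one point $s_0\le m/z_c$. We use the following monotonicity properties in $n$:
\begin{itemize}
\item $F$, $\Lambda$ and $e^{-h_*(n/2-1)}$ increase;
\item $G(z)$ for $z>1$, and $\Psi_n(s)$ for $s<1$, decrease;
\item $z_c$ first decreases and then increases.
\end{itemize}
Hence, on an interval $n_1\le n\le n_2$, every estimate reduces to evaluations at the two ends. The results, rounded in the safe direction, are as follows. The last column bounds the right side of (\ref{test}) at $s_0$.
$$
\begin{array}{c|cccccc}
[n_1,n_2] & E_0 & M\le & m\ge & s_0 & \Psi_{n_2}(s_0)\ge & \mbox{right side}\le\\ \hline
{}[4,4.5]   & 0     & 1.178 & 0.762 & -     & -     & -    \\
{}[4.5,4.8] & 0.035 & 1.193 & 0.725 & 0.957 & 0.996 & 0.987\\
{}[4.8,5.2] & 0.089 & 1.206 & 0.691 & 0.910 & 0.983 & 0.963\\
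{}[5.2,6]   & 0.165 & 1.230 & 0.625 & 0.817 & 0.925 & 0.919\\
{}[6,7]     & 0.298 & 1.230 & 0.626 & 0.808 & 0.908 & 0.847\\
{}[7,10]    & 0.420 & 1.259 & 0.552 & 0.687 & 0.761 & 0.749
\end{array}
$$
In the first row $z_c<0.76<m$, so (\ref{N}) is vacuous. In the other rows (\ref{test}) holds. By Theorem \ref{T4}, ${\mathcal B}$ consists of the equilibrium alone.
\end{pf}

\begin{pf}[{\bf Theorem \ref{T2}}]
Only sufficiency needs proof. Put $g=-f$ and $\alpha=g''(0)/2$, so that (\ref{schw}) reads $Sg\le-32\alpha^2$. We adapt the comparison with M\"obius maps used in \cite{lprtt} to maps with constant negative Schwarzian.

On $I$, regard $\rho=\sqrt{g'}$ as a function of $u=g(x)$. Then $Sg=2\rho^3\rho''$, with $\rho(0)=1$ and $\rho'(0)=\alpha$. The function $\rho_0=(1+2\alpha u-15\alpha^2u^2)^{1/2}$ has the same initial data and satisfies $2\rho_0^3\rho_0''=-32\alpha^2$. While $\rho_0>0$, the difference $d=\rho-\rho_0$ obeys
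$$
d''\le16\alpha^2(\rho_0^{-3}-\rho^{-3})=c(u)\,d,\qquad c(u)\ge0,\quad d(0)=d'(0)=0 .
$$
Hence $d\le0$. Since $\rho>0$, it follows that on $I$
\begin{equation}\label{par}
-1/5<v<1/3,\qquad 0<g'\le1+2v-15v^2 .
\end{equation}
Now (\ref{A}) follows from $1+4v-(1+2v)(1+2v-15v^2)=v^2(11+30v)$. If $\alpha\ne0$, then (\ref{p3}) gives (\ref{B1}). If $\alpha=0$, then $\rho''<0$ by {\bf (H3)}, so $g'<1$ for $x\ne0$, and (\ref{B1}) holds again.

If $f$ has no critical point, all bounded entire solutions take values in $I$, and Theorem \ref{T3} applies directly.

Otherwise we may assume $x^*<0$, after replacing $f(x)$ by $-f(-x)$. Put $\phi=\zeta f$ and $\Phi=\phi(x^*)=\max\phi$. By (\ref{par}), the function $-\hat\phi/\zeta$ satisfies (\ref{A}) and (\ref{B}) on $(-\infty,\Phi]$. So all solutions of (\ref{env}) with $\bar h=h$ tend to zero.

Let ${\mathcal B}$ be the family of all bounded entire solutions of (\ref{eq}). As in Step 2 above, their values lie in $[\psi(\psi(x^*)),\psi(x^*)]$. If $x(t-h)<x^*$, then {\bf (H4)} and variation of constants give
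$$
x(t)\le e^{-h}x(t-h)+(1-e^{-h})\Phi<(1-e^{-h})\Phi\le\phi(x(t-h))\le\Phi .
$$
This is (\ref{N}), and Theorem \ref{T4} gives ${\mathcal B}=\{0\}$. In both cases every solution lies in a compact forward invariant interval, so the proof is complete.
\end{pf}

\section{Remarks and discussion}

Theorem \ref{T4} also bears on a question raised in \cite{ltt02}, namely whether the set of globally stable parameters is connected. Let $f$ be decreasing and satisfy {\bf (H)}. After a reflection, $\phi=\zeta f$ is bounded above. Choose $x^*<\phi(\sup\phi)$. Then every solution of (\ref{env}) eventually solves (\ref{eq}) with delay $\bar h$, and (\ref{N}) is vacuous for bounded entire solutions. Hence global stability for one delay implies global stability for all shorter delays. Since small delays are globally stable by Proposition \ref{old}, the set of globally stable pairs $(\zeta,h)$ is connected for such $f$.

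The constant $8$ in (\ref{schw}) was chosen to keep the algebra short. There is, however, a real limit to Theorem \ref{T3}. If $f'(0)=-1$, expanding (\ref{A}) at zero forces $\alpha=-f''(0)/2$ and
$$
Sf(0)\le-\frac52f''(0)^2 .
$$
The exponential nonlinearity has $Sf=-\frac12f''(0)^2$ and is therefore out of reach. So is Eq. (\ref{mg}) when $\beta/\gamma$ is close to $1$ or is large. Treating these ratios would require a stronger inequality than (\ref{sq}). Theorem \ref{T4} is independent of the Schwarzian derivative and could be combined with any such improvement.

Finally, {\bf (H4)} enters only through (\ref{N}). We do not know whether it can be dropped from Theorem \ref{T2}.

\begin{thebibliography}{99}

\bibitem{ar23} M. Anikushin, A. Romanov, Frequency conditions for the global stability of nonlinear delay equations with several equilibria, arXiv:2306.04716.

\bibitem{ar26} M. Anikushin, A. Romanov, Quadratic Bendixson criterion for delay systems: a numerical implementation, arXiv:2611.12972.

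\bibitem{bckn} B. B\'anhelyi, T. Csendes, T. Krisztin, A. Neumaier, Global attractivity of the zero solution for Wright's equation, SIAM J. Appl. Dyn. Syst. 13 (2014) 537--563.

\bibitem{bj} J.B. van den Berg, J. Jaquette, A proof of Wright's conjecture, J. Differential Equations 264 (2018) 7412--7462.

\bibitem{dhkt} M. D\'iaz, K. Has\'ik, J. Kopfov\'a, S. Trofimchuk, Global stability of Wright-type equations with negative Schwarzian, arXiv:2502.15965.

\bibitem{gt} I. Gy\H{o}ri, S. Trofimchuk, Global attractivity in $x'(t)=-\delta x(t)+pf(x(t-\tau))$, Dynam. Systems Appl. 8 (1999) 197--210.

\bibitem{hl} J.K. Hale, S.M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, New York, 1993.

\bibitem{ky} J.L. Kaplan, J.A. Yorke, On the stability of a periodic solution of a differential delay equation, SIAM J. Math. Anal. 6 (1975) 268--282.

\bibitem{lprtt} E. Liz, M. Pinto, G. Robledo, S. Trofimchuk, V. Tkachenko, Wright type delay differential equations with negative Schwarzian, Discrete Contin. Dyn. Syst. 9 (2003) 309--321.

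\bibitem{lr} E. Liz, G. R\"ost, On the global attractor of delay differential equations with unimodal feedback, Discrete Contin. Dyn. Syst. 24 (2009) 1215--1224.

\bibitem{ltt03} E. Liz, V. Tkachenko, S. Trofimchuk, A global stability criterion for scalar functional differential equations, SIAM J. Math. Anal. 35 (2003) 596--622.

\bibitem{ltt02} E. Liz, E. Trofimchuk, S. Trofimchuk, Mackey-Glass type delay differential equations near the boundary of absolute stability, J. Math. Anal. Appl. 275 (2002) 747--760.

\bibitem{mg} M.C. Mackey, L. Glass, Oscillation and chaos in physiological control systems, Science 197 (1977) 287--289.

\bibitem{popov} V.M. Popov, Absolute stability of nonlinear systems of automatic control, Automat. Remote Control 22 (1961) 857--875.

\bibitem{rw} G. R\"ost, J. Wu, Domain-decomposition method for the global dynamics of delay differential equations with unimodal feedback, Proc. R. Soc. A 463 (2007) 2655--2669.

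\end{thebibliography}

\end{document}
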